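# A Short Proof of the Deterministic Polynomial Kernel for Odd Cycle Transversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koana and Kumabe recently proved that Odd Cycle Transversal has a deterministic kernel with $O(k^{12})$ vertices and edges. Their proof builds almost multilinear representations of gammoids from Wronskian multiplicity bounds and inserts them into the matroid framework of Kratsch and Wahlström. We give a short direct proof without matroids or Wronskians. The derandomization rests on one elementary fact: a nonzero function orthogonal to all polynomials of low degree must change sign many times. The kernel has $O(k^{10})$ vertices and edges. The deterministic cut-covering lemma follows from the same argument.

## 1. Introduction

An *odd cycle transversal* of a graph $G$ is a vertex set whose deletion makes $G$ bipartite. The problem Odd Cycle Transversal (OCT) asks, given $G$ and $k$, whether there is one of size at most $k$.

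**Previous results.** Reed, Smith and Vetta [14] showed that OCT is fixed-parameter tractable. Kratsch and Wahlström [10, 11] gave randomized polynomial kernels. Deterministic reductions to polynomial size were then found for planar graphs [6], and for general graphs in quasipolynomial time [4].

Koana and Kumabe [7] obtained the first deterministic polynomial kernel for general graphs, with $O(k^{12})$ vertices and edges. They build on the NC algorithm for bipartite matching of Chatterjee, Ghosh, Gurjar, Raj and Thierauf [1], as simplified by Kopparty and Saraf [9]. To our knowledge, theirs is the only previous proof. The subsequent work [3] invokes their machinery for its derandomization.

We give a simpler proof of their theorem, with a slightly better bound.

**Theorem 1.** *There is a deterministic polynomial-time algorithm that maps each instance $(G,k)$ of OCT to an equivalent instance of OCT with $O(k^{10})$ vertices and edges and parameter at most $k$.*

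**What is new.** The proof differs from [7] in three ways.

1. We use a new explicit linear system, whose coefficients are integrals of monomials over unit intervals. A single count of sign changes analyses it (Lemma 3). This replaces the Wronskian criterion, the multiplicity bound, the polynomial independence lemma and the rank lower bound in [7, Section 4].
2. We work directly with solutions of this system that are supported on one side of a cut. Transversal matroids, gammoids and dualization are not needed. Unwanted vertices contribute exactly zero, so the error analysis for representative families in [7, Section 5] also disappears.
3. The kernel is one reduction rule, justified by one exchange argument. We import no lemma or reduction from [10, 11].

The smaller exponent is a by-product. It comes only from running $k$ rounds of marking rather than one round per terminal.

**Borrowed ideas.** The overall plan is that of Kratsch and Wahlström [11]: start from an approximate solution, mark few vertices by a dimension count in the style of Lovász [12], and bypass an unmarked vertex. Our critical sets play the role of their closest cuts. Doubling the terminals comes from [14], and the sets $\Gamma(u)$ below come from Ingleton and Piff [5].

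Testing Hall's condition with slightly non-square blocks is the idea of [1, 9]. Selecting a vertex when it changes a tensor dimension by a constant fraction of $t^2$ is the idea of [7]. Counting sign changes on disjoint intervals is classical in the theory of multiple orthogonal polynomials, where it is used for Angelesco systems [15, Section 2.3].

**Results used without proof.** Besides polynomial-time Gaussian elimination over $\mathbb Q$ [2], we use two facts.

* **Hall's theorem with deficiency** [13]. Let $(\Gamma(u))_{u\in L}$ be a finite family of finite sets and $c\ge0$ an integer. Suppose $|\bigcup_{u\in I}\Gamma(u)|\ge |I|-c$ for every $I\subseteq L$. Then, after discarding at most $c$ indices, the remaining sets have distinct representatives.
* **Approximation** [8]. A deterministic polynomial-time algorithm, given $(G,k)$, either finds an odd cycle transversal of size $O(k^2)$ or correctly reports that none of size at most $k$ exists. This is also the starting point of [7].

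## 2. The marking lemma

Let $D$ be a digraph on $\{1,\dots,n\}$ with a set $T$ of *terminals*. For a vertex set $R$, let $N(R)$ be the set of nonterminals outside $R$ that have an in-neighbour in $R$. Define the *excess* of $R$ as
$$e(R)=|R\cap T|-|N(R)|.$$
Call a set *critical* if all its proper subsets have strictly smaller excess. Then
$$\text{every set $R$ has a critical subset $I$ with } e(I)\ge e(R). \tag{1}$$
Indeed, any inclusion-minimal subset of excess at least $e(R)$ is critical.

A *link* from $I$ to $I'$ is a nonterminal that has an in-neighbour in $I$ and an out-neighbour in $I'$.

**Lemma 2 (Marking).** *Given $D$, $T$ and $k$, one can compute, deterministically and in time polynomial in $n$ and $k$, a set $Z$ of at most $4k|T|^2$ nonterminals with the following property. If $I$ is critical in $D$, $I'$ is critical in the reverse of $D$, and there are at most $k$ links from $I$ to $I'$, then $Z$ contains all these links.*

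### 2.1 A linear system

For a vertex $u$, let $\Gamma(u)$ consist of the nonterminals among $u$ and its out-neighbours. Put $\Gamma(R)=\bigcup_{u\in R}\Gamma(u)$. This is the disjoint union of $R\setminus T$ and $N(R)$, so
$$e(R)=|R|-|\Gamma(R)|.$$

Put $t=2n^2$, and let $J_{uw}$ be the open real interval $(u+w,\;u+w+1)$. If either index is fixed, these intervals are pairwise disjoint.

Consider tuples $p=(p_1,\dots,p_n)$ of real polynomials of degree less than $t$. The *support* of $p$ is the set of $u$ for which $p_u$ is not the zero polynomial. For each nonterminal $w$, glue pieces of these polynomials into one function:
$$F_w(z)=\begin{cases}p_u(z)&\text{if } z\in J_{uw}\text{ for some $u$ with } w\in\Gamma(u),\\ 0&\text{otherwise.}\end{cases}$$
Let $P$ be the vector space of tuples $p$ that satisfy the linear equations
$$\int_{\mathbb R}F_w(z)\,z^j\,dz=0\qquad\text{for all nonterminals $w$ and all }0\le j<t+n. \tag{2}$$

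**Lemma 3.** *If a nonzero $p\in P$ has support $I$, then $|\Gamma(I)|<|I|$.*

*Proof.* For $w\in\Gamma(I)$, let $\rho_w$ count the pairs $(u,z)$ with $u\in I$, $w\in\Gamma(u)$, $z\in J_{uw}$ and $p_u(z)=0$. The set where $F_w\neq0$ is nonempty. It consists of at most $n+\rho_w$ disjoint open intervals, on each of which $F_w$ has constant sign.

Hence some polynomial $q$ of degree less than $n+\rho_w$ has the same sign as $F_w$ on all these intervals: place a simple root at the right endpoint of each interval whose sign differs from that of the next. Then $\int F_w\,q>0$. By (2), $\deg q\ge t+n$, and therefore $\rho_w\ge t$.

Each $p_u$ with $u\in I$ has fewer than $t$ roots, and each of them lies in $J_{uw}$ for at most one $w$. Thus
$$t\,|\Gamma(I)|\le\sum_{w\in\Gamma(I)}\rho_w<t\,|I|.\qquad\blacksquare$$

Let $P(R)$ be the subspace of tuples in $P$ whose support is contained in $R$.

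**Lemma 4.**

*(a) $\dim P\le t|T|$.*

*(b) If $R$ is critical and $u\in R$, then the map $p\mapsto p_u$ has rank at least $t/2$ on $P(R)$.*

*Proof.* (a) Every set $I$ of nonterminals satisfies $I\subseteq\Gamma(I)$. By Lemma 3, an element of $P$ that vanishes on $T$ is therefore zero. So $p\mapsto(p_u)_{u\in T}$ is injective on $P$.

(b) Let $d=e(R)$. Since $R$ is critical and nonempty, $d>e(\varnothing)=0$. For tuples supported in $R$, the equations (2) with $w\notin\Gamma(R)$ hold trivially. Counting unknowns and equations gives
$$\dim P(R)\ge t|R|-(t+n)|\Gamma(R)|\ge td-n^2 .$$

Every $I\subseteq R\setminus\{u\}$ has excess at most $d-1$, that is, $|\Gamma(I)|\ge|I|-(d-1)$. By Hall's theorem with deficiency, we can discard a set $U$ of at most $d-1$ vertices from $R\setminus\{u\}$ so that every set $I$ of remaining vertices satisfies $|\Gamma(I)|\ge|I|$. By Lemma 3, an element of $P(R\setminus\{u\})$ that vanishes on $U$ is zero. Hence
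$$\dim P(R\setminus\{u\})\le t(d-1).$$

The kernel of $p\mapsto p_u$ on $P(R)$ is $P(R\setminus\{u\})$. Its rank is therefore at least $t-n^2=t/2$. $\blacksquare$

### 2.2 Proof of Lemma 2

Let $P'$ be the space defined like $P$ for the reverse of $D$. For each nonterminal $v$, define linear maps on $P$ and $P'$ by
$$\alpha_v(p)=(p_u)_{u:\,u\to v},\qquad \beta_v(p')=(p'_w)_{w:\,v\to w},$$
where the arrows denote arcs of $D$. Let $\varphi_v=\alpha_v\otimes\beta_v$, a linear map on $P\otimes P'$.

**Algorithm.** Start with $Z=\varnothing$ and perform the following round $k$ times.

> Set $K=P\otimes P'$. Scan the nonterminals $v\notin Z$ in order. Whenever $\dim\varphi_v(K)\ge t^2/4$, add $v$ to $Z$ and replace $K$ by $K\cap\ker\varphi_v$.

**Size.** By Lemma 4(a), each round starts with $\dim K\le t^2|T|^2$. Each added vertex lowers $\dim K$ by at least $t^2/4$. So a round adds at most $4|T|^2$ vertices.

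**Correctness.** Let $I$ and $I'$ be as in the statement, and put $L=P(I)\otimes P'(I')$. For each nonterminal $v$,
$$\varphi_v(L)=\alpha_v(P(I))\otimes\beta_v(P'(I')).$$
If $v$ is not a link from $I$ to $I'$, one of the two factors is zero, so $L\subseteq\ker\varphi_v$. If $v$ is a link, both factors have dimension at least $t/2$ by Lemma 4(b), so $\dim\varphi_v(L)\ge t^2/4$.

In each round, therefore, $L\subseteq K$ holds until the scan first reaches a link outside $Z$, and that link is then added to $Z$. So each round adds a new link as long as one is missing. After $k$ rounds, $Z$ contains them all.

**Running time.** The system (2) has polynomially many equations and unknowns. Its nonzero coefficients have the form
$$\frac{(u+w+1)^m-(u+w)^m}{m},\qquad 1\le m<2t+n,$$
and so are rationals of polynomial bit length. Compute rational bases of $P$ and $P'$. In these bases, $\varphi_v$ is the Kronecker product of two rational matrices of polynomial size. The number $\dim\varphi_v(K)$ is the increase in rank when this matrix is stacked under those of the vertices already added in the current round. Gaussian elimination computes it in polynomial time. $\blacksquare$

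## 3. The kernel

We now prove Theorem 1. We may assume $1\le k<|V(G)|$, since the other cases can be decided directly. Run the approximation algorithm. If it rejects, output a triangle with parameter $0$. Otherwise we have an odd cycle transversal $X$ of size $O(k^2)$.

### 3.1 Parity equations

We work with sets of equations $u+v=b$ over $\mathbb F_2$, where $u,v$ belong to a set $V$ of variables and $b$ is a constant. We allow $u=v$, and such an equation still counts as mentioning $u$. A *deletion set* is a set $C\subseteq V$ such that the equations mentioning no variable of $C$ are simultaneously satisfiable.

Start with $V=V(G)$ and the equation $u+v=1$ for each edge $uv$. The deletion sets are exactly the odd cycle transversals of $G$. Substitute $v+1$ for $v$ on one side of a bipartition of $G-X$. This does not change the deletion sets, and it establishes the invariant
$$\text{every equation } u+v=b \text{ with } u,v\notin X \text{ has } b=0. \tag{3}$$

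From a system satisfying (3), build an undirected graph $D$, viewed as a symmetric digraph.

* The nonterminals are the variables in $V\setminus X$.
* The terminal set $T$ consists of two copies $x_0,x_1$ of each $x\in X$.
* Each equation $u+v=0$ with distinct $u,v\notin X$ gives an edge $uv$.
* Each equation $x+v=b$ with $x\in X$ and $v\notin X$ gives an edge $x_bv$.

Let $Z$ be the set that Lemma 2 computes for $D$, $T$ and $k$.

**Lemma 5.** *Let $v\in V\setminus(X\cup Z)$. If there is a deletion set of size at most $k$, then there is one of size at most $k$ that avoids $v$.*

*Proof.* Suppose that $C$ is a deletion set of size at most $k$, and that all such sets contain $v$. Let $f:V\setminus C\to\mathbb F_2$ satisfy the surviving equations.

Give each nonterminal $u\notin C$ the colour $f(u)$, and each terminal $x_b$ with $x\notin C$ the colour $f(x)+b$. An edge between coloured vertices is monochromatic exactly when its equation holds. So no edge joins the two colour classes $R_0$ and $R_1$, and consequently $N(R_i)\subseteq C\setminus X$ for $i=0,1$.

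By (1), choose critical sets $I_i\subseteq R_i$ with $e(I_i)\ge e(R_i)$. We show that $v\in N(I_0)$. Let $Y$ be the set of $x\in X$ that have a copy in $R_0\setminus I_0$, and put
$$C'=(C\cap X)\cup Y\cup N(I_0).$$
Since $|Y|=|R_0\cap T|-|I_0\cap T|$, the inequality $e(I_0)\ge e(R_0)$ says that $|Y|+|N(I_0)|\le|N(R_0)|$. Hence $|C'|\le|C|$.

To see that $C'$ is a deletion set, keep $f$ on $X\setminus C'$. Assign $0$ to the nonterminals in $I_0$, and $1$ to all other nonterminals outside $C'$. The surviving equations inside $X$ still hold. By the choice of $Y$, a surviving vertex of $D$ now has colour $0$ exactly when it lies in $I_0$.

A violated equation would thus give an edge from $I_0$ to a surviving vertex $w$ of colour $1$. If $w$ is a nonterminal, then $w\in N(I_0)\subseteq C'$, so $w$ does not survive. If $w$ is a terminal, its colour is unchanged, so the edge joins $R_0$ to $R_1$. Both cases are impossible.

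So $C'$ is a deletion set of size at most $k$, and it must contain $v$. As $v\notin X$, we get $v\in N(I_0)$. By symmetry, $v\in N(I_1)$. Thus $v$ is a link from $I_0$ to $I_1$.

Every link from $I_0$ to $I_1$ has neighbours in both $R_0$ and $R_1$. It therefore lies in neither class, and so belongs to $C$. Hence there are at most $k$ links. Since $D$ is its own reverse, Lemma 2 gives $v\in Z$, a contradiction. $\blacksquare$

### 3.2 The reduction rule

> Compute $Z$. If there is a variable $v\notin X\cup Z$, eliminate it: for every two equations $u+v=a$ and $v+w=b$ with $u,w\ne v$ (possibly $u=w$), add the equation $u+w=a+b$. Then remove $v$ and all equations that mention it.

The rule preserves (3). The deletion sets of the new system are exactly the deletion sets of the old system that avoid $v$. In one direction, each surviving added equation is the sum of two surviving old equations. In the other, the added equations say that all surviving equations $u+v=a$ with $u\ne v$ demand the same value of $v$, and (3) excludes the equation $v+v=1$.

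By Lemma 5, the rule preserves whether there is a deletion set of size at most $k$. Apply it as long as possible, recomputing $D$ and $Z$ each time and discarding duplicate equations. Each application removes a variable, so this takes polynomial time. At the end,
$$|V|\le|X|+4k(2|X|)^2=O(k^5),$$
and there are at most $|V|(|V|+1)=O(k^{10})$ equations.

### 3.3 Back to a graph

Build a simple graph $G'$ as follows. Start with the vertex set $V$. For each equation $u+w=b$, join $u$ to $w$ by a path of length $4-b$ with new inner vertices; this is a cycle if $u=w$. A colouring of the ends by $\mathbb F_2$ extends to a proper 2-colouring of the path exactly when it satisfies the equation. If an end is deleted, the colouring always extends. So every deletion set is an odd cycle transversal of $G'$.

Conversely, take an odd cycle transversal of $G'$ and a proper 2-colouring of the remaining graph. Replace each inner vertex in the transversal by an end of its path. This gives a set $C\subseteq V$ of no larger size. If an equation mentions no variable of $C$, its whole path avoids the original transversal, so the 2-colouring satisfies it. Thus $C$ is a deletion set.

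Hence $(G',k)$ is equivalent to $(G,k)$, and $G'$ has $O(k^{10})$ vertices and edges. This proves Theorem 1. $\blacksquare$

## 4. Cut covering

This section is not needed for Theorem 1. It shows that Lemma 2 also gives the deterministic cut-covering lemma [7, Theorem 1.2]. An *$(A,B)$-cut* in a digraph is a vertex set that meets every directed path from $A$ to $B$. It may contain vertices of $A\cup B$.

**Theorem 6.** *Given a digraph $H$ and $X\subseteq V(H)$, one can compute in deterministic polynomial time a set of at most $|X|+4|X|^3$ vertices that contains $X$ and a minimum $(A,B)$-cut for all $A,B\subseteq X$.*

*Proof.* Form $D$ from $H$ by adding, for each $x\in X$, a new terminal $x^*$ with arcs $x^*\to x$ and $x\to x^*$. All vertices of $H$ are nonterminals. Compute $Z$ by Lemma 2 with $k=|X|$.

Suppose that $v\notin X$ lies in every minimum $(A,B)$-cut of $H$. We show that $v\in Z$. Let $C$ be a minimum $(A,B)$-cut, so $|C|\le|A|\le k$. Let $R$ consist of the terminals $a^*$ with $a\in A$ and the vertices reachable from $A\setminus C$ in $H-C$. Then $N(R)\subseteq C$ and $R\cap B=\varnothing$.

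Choose a critical $I\subseteq R$ with $e(I)\ge e(R)$, and put
$$C'=N(I)\cup\{a\in A: a^*\notin I\}.$$
Then $|C'|\le|A|-e(I)\le|A|-e(R)=|N(R)|\le|C|$.

The set $C'$ meets every path in $H$ from a vertex $a\in A$ to $B$. This is clear if $a^*\notin I$. Otherwise the path, prefixed by $a^*$, starts in $I$ and ends outside $I$, and its first vertex outside $I$ lies in $N(I)$. So $C'$ is a minimum cut, and $v\in N(I)$.

The same argument, starting from $B$ and the same cut $C$ in the reversed digraph, gives a set $I'$ that is critical there and contains an out-neighbour of $v$. Thus $v$ is a link from $I$ to $I'$. Every such link lies in $C$, since otherwise it would be reachable from $A$ and would reach $B$ in $H-C$. Lemma 2 now gives $v\in Z$.

Consequently, if $v\notin X\cup Z$, then every pair $A,B$ has a minimum cut that avoids $v$. Bypass $v$: add an arc $u\to w$ for each path $u\to v\to w$, and delete $v$. The $(A,B)$-cuts of the new digraph are exactly the old ones that avoid $v$, so its minimum cuts are minimum cuts of the old digraph. Repeat, recomputing $Z$ each time, until every vertex lies in $X\cup Z$. Output the remaining vertices. $\blacksquare$
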